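\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}

\title{SHARP UNIFORM CONVERGENCE RATES FOR NEUMANN-TYPE BOUNDARY CONDITIONS ON NONLOCAL PROBLEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study nonlocal diffusion models with horizon $\delta$ in any dimension $N\ge2$, and ask how accurately a flux condition imposed in a layer of width $\delta$ can reproduce the local solution $u_0$ in the $L^\infty(\Omega)$ norm. You, Lu, Trask and Yu obtained the rate $O(\delta^2)$ for smooth solutions on convex planar domains, under a geometric restriction on the Neumann boundary. We first show that their condition, extended to $N$ dimensions, converges on every bounded connected $C^3$ domain, for mixed and pure Neumann problems with inhomogeneous flux. The rate is $O(\delta^{1+\alpha})$ for $u_0\in C^{2,\alpha}$, and this exponent is sharp for every $0<\alpha\le1$. To remove the smoothness assumptions, we then construct a symmetric and coercive condition for which
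$\|u_\delta-u_0\|_{L^\infty}\le C\delta^2\|f\|_{L^\infty}$,
where $f$ is the source. This estimate holds on every bounded domain with the cone condition, and so on all bounded Lipschitz domains. It applies to weak solutions, and $C$ does not depend on the boundary data. For the Neumann problem on a polygon, with reentrant corners and cracks allowed, the new kernel is explicit and nonnegative.
\end{abstract}

\section{Background}

Nonlocal integro-differential equations replace spatial derivatives by interactions over a finite distance, and they are widely used to model diffusion and fracture \cite{Silling}. Their boundary data must be supplied on a layer, whereas physical fluxes are given on a surface. The conversion of one into the other can destroy the accuracy with which the model approximates its local limit. An asymptotically compatible discretization \cite{TD} then inherits this error.

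In this paper we consider the nonlocal diffusion equation
\begin{equation}\label{eq:L}
L_\delta u_\delta(x):=2\int_{B(x,\delta)}J_\delta(|x-y|)\,(u_\delta(x)-u_\delta(y))\,dy=f(x),
\qquad J_\delta(r)=\delta^{-N-2}J(r/\delta),
\end{equation}
in a bounded connected open set $\Omega\subset\R^N$, $N\ge2$. Throughout, $J$ is bounded, nonincreasing, positive on $[0,1)$ and zero on $(1,\infty)$, with $\int_{\R^N}J(|z|)|z|^2dz=N$. The local counterpart is
\begin{equation}\label{eq:local}
-\Delta u_0=f\ \text{ in }\Omega,\qquad \partial_nu_0=g\ \text{ on }\partial\Omega_N,\qquad u_0=u_D\ \text{ on }\partial\Omega_D,
\end{equation}
where $\partial\Omega_D$ is a closed, possibly empty, subset of $\partial\Omega$ and $\partial\Omega_N=\partial\Omega\setminus\partial\Omega_D$. By a flux condition we mean a modification of \eqref{eq:L} within distance $\delta$ of the boundary. Following \cite{YLTY}, we ask three things of it:
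\begin{enumerate}
\item It is built from the flux $g$ on the sharp surface.
\item It leads to a well-posed nonlocal problem.
\item The solution $u_\delta$ converges to $u_0$ at the rate $O(\delta^2)$ in $L^\infty(\Omega)$.
\end{enumerate}

Convergent flux conditions were introduced in \cite{CERW}, and second order was reached in one dimension in \cite{TTD}. The closest work to ours is that of You, Lu, Trask and Yu \cite{YLTY}, who added a nonlocal diffusion along curves parallel to the boundary. Their main result \cite[Theorem 4.5]{YLTY} gives the rate $O(\delta^2)$ in $L^\infty$ for the mixed problem. It assumes that $\Omega$ is a convex planar $C^3$ domain, that $J$ is constant on its support, that $g=0$, and that the tangents at the ends of the Neumann arc meet at a point which projects onto that arc. The proof expands $u_0$ to fourth order. For the pure Neumann problem they prove $L^2$ convergence without a rate, under a further condition on the curvature. For corners they give a formula which is not coercive and is tested numerically.

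That condition was adapted to Robin data in two dimensions in \cite{YYK}. Zhang, Meng and Shi \cite{ZMS} obtained second order in $H^1$ on $C^4$ manifolds of any dimension, for a different model with a mollified source $f\in H^3$. In \cite{DTY,SWZ}, second order in $L^2$ is achieved by computing the volume data from the local solution itself. Han, Scott and Tian \cite{HST} recently proved an $O(\delta^2)$ bound in $L^2$ for $H^2$ solutions of Neumann problems in which the horizon shrinks to zero at the boundary. A second-order $L^\infty$ bound for a Dirichlet model is given in \cite{MS}.

In the first part of the paper we determine the exact rate of the condition of \cite{YLTY}. On any $C^3$ domain in any dimension, for every kernel as above, for mixed or pure Neumann problems and for inhomogeneous $g$, we prove
\[
\sup_\Omega|u_\delta-u_0|\le C\delta^{1+\alpha}\|u_0\|_{C^{2,\alpha}},\qquad 0<\alpha\le1
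\]
(Theorem \ref{thm:rate}). No convexity or other geometric hypothesis is needed, although the coefficient of the tangential diffusion can then be negative. The case $\alpha=1$ contains the rate of \cite{YLTY}. We also show that no exponent in this range can be improved (Theorem \ref{thm:sharp}). Thus this condition can fail to be of second order when $f$ is only H\"older continuous.

In the second part we show that the third requirement can nevertheless be met with no smoothness assumptions. On any bounded domain with the cone condition we construct a symmetric, coercive condition such that
\[
\|u_\delta-u_0\|_{L^q(\Omega)}\le C\delta^2\|f\|_{L^q(\Omega)},\qquad 1\le q\le\infty,
\]
for every weak solution of \eqref{eq:local} (Theorem \ref{thm:main}). Corner singularities and junctions between $\partial\Omega_D$ and $\partial\Omega_N$ do not affect the rate. The construction starts from an idea of Aksoylu, Beyer and Celiker \cite{ABC}, who impose local boundary conditions by taking the nonlocal operator to be a function of the local one. We combine it with the finite propagation speed method of Cheeger, Gromov and Taylor \cite{CGT}, which keeps the horizon equal to $\delta$ on a general domain.

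The paper is organized as follows. Section \ref{sec:flux} defines the flux condition on smooth domains and collects the tools used in both parts. Section \ref{sec:wp} proves well-posedness, and Section \ref{sec:rate} gives the convergence rate and its sharpness. Section \ref{sec:ext} treats nonsmooth domains, including an explicit formula at corners. Section \ref{sec:concl} lists the remaining questions. Technical proofs are in the appendix. The letters $c,C$ denote positive constants independent of $\delta$ and of the data.

\section{A Nonlocal Flux Condition in $N$ Dimensions}\label{sec:flux}

\subsection{The condition on smooth domains}\label{sec:smooth}

Here and in Sections \ref{sec:wp} and \ref{sec:rate}, $\Omega$ is of class $C^3$ and $\delta$ is small. Either $\partial\Omega_D$ has nonempty relative interior (the \emph{mixed} case) or it is empty (the \emph{pure Neumann} case).

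Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is $C^3$ near $\partial\Omega$ \cite[Section 14.6]{GT}. Put $\Omega_\delta=\{x\in\Omega:d(x)<\delta\}$ and $\Omega^c=\R^N\setminus\Omega$. For $x\in\Omega_\delta$ we write
\[
s=d(x),\qquad \tau=s/\delta,\qquad n=-\nabla d(x),\qquad \bar x=x+sn\in\partial\Omega,\qquad \kappa(\bar x)=\Delta d(\bar x).
\]
In integrals over $y$ we write $y-x=z=z'+z_nn$ with $z'\perp n$, and abbreviate $J_\delta(|z|)$ to $J_\delta$.

For $l\perp n$, let $x_l$ be the point reached at time $1$ by the geodesic of $\Gamma(x)=\{d=s\}$ that leaves $x$ with velocity $l$. Fix a bounded Borel function $H\ge0$ which vanishes on $(1,\infty)$ and satisfies $\int_{\R^{N-1}}H(|l|)|l|^2dl=N-1$. Set
\[
D_\delta u(x)=2\delta^{-N-1}\int_{l\perp n}H(|l|/\delta)\,(u(x_l)-u(x))\,dl,\qquad
L^\Omega_\delta u(x)=2\int_\Omega J_\delta\,(u(x)-u(y))\,dy,
\]
and define the coefficients
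\[
a_\delta=\int_{\Omega^c}J_\delta\,(z_n^2-2sz_n)\,dy,\qquad
M_\delta=\int_{\Omega^c}J_\delta\,\frac{|z'|^2}{N-1}\,dy-a_\delta,\qquad
\beta_\delta=2\int_{\Omega^c}J_\delta\,z_n\,dy-M_\delta\,\kappa(\bar x).
\]
On $\Omega_{N\delta}=\{x\in\Omega_\delta:\bar x\in\partial\Omega_N\}$ the operator and the source are
\begin{equation}\label{eq:flux}
\cL_\delta u=L_{N\delta}u:=L_\delta^\Omega u-M_\delta D_\delta u,\qquad f_\delta=(1-a_\delta)f+\beta_\delta\,g(\bar x).
\end{equation}
On $\Omega\setminus\Omega_{N\delta}$ we keep $\cL_\delta=L_\delta$ and $f_\delta=f$. This involves values on the layer
$\partial\Omega_{D\delta}=\{y\in\Omega^c:\dist(y,\Omega\setminus\Omega_{N\delta})<\delta\}$.
As in \cite{YLTY}, the data on this layer are the values of an extension of $u_0$. The mixed and the pure Neumann problems are, respectively,
\begin{align}
\cL_\delta u_\delta&=f_\delta\ \text{ in }\Omega, & u_\delta&=u_0\ \text{ on }\partial\Omega_{D\delta},\label{eq:mixed}\\
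\cL_\delta u_\delta+\lambda_\delta&=f_\delta\ \text{ in }\Omega, & \textstyle\int_\Omega u_\delta&=\textstyle\int_\Omega u_0.\label{eq:pure}
\end{align}
The unknown constant $\lambda_\delta$ corresponds to testing against functions of mean zero, as in the weak formulation of \cite{YLTY}. We seek solutions in the space $\cB$ of bounded Borel functions with the supremum norm $\|\cdot\|$, and the equations are to hold at every point.

\begin{rem}
For $N=2$, \eqref{eq:flux} is the condition of \cite[Sections 2 and 4]{YLTY}, with the sign of the curvature fixed by $\partial_l^2x_l=\kappa n$ on $\partial\Omega$. The sign plays no role when $g=0$.
\end{rem}

\subsection{Functions of the Laplacian}\label{sec:calc}

For $\xi\in\R$ define
\[
p(\xi)=2\int_{\R^N}J(|z|)\cos(\xi z_1)\,dz,\quad m(\xi)=p(0)-p(\xi),\quad
\theta(\xi)=\frac{m(\xi)}{\xi^2},\quad \psi(\xi)=\frac1{m(\xi)}-\frac1{\xi^2}.
\]
The Fourier symbol of $L_\delta$ is $\delta^{-2}m(\delta|\cdot|)$; see \cite{AA} for a study of such symbols. We have $m(\xi)=\xi^2-c_J\xi^4+O(\xi^6)$ with $c_J=\frac1{12}\int J(|z|)z_1^4dz$. Also $m>0$ away from $0$, and $m\to p(0)$ at infinity. Hence $\theta$ and $\psi$ are smooth, even and bounded, and
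\begin{equation}\label{eq:symbols}
c\min(\xi^2,1)\le m(\xi)\le C\min(\xi^2,1),\qquad m\psi=1-\theta,\qquad \theta(0)=1,\qquad\psi(0)=c_J.
\end{equation}
We say that a function has \emph{type} $R$ if it equals $\int_{[0,R]}\cos(t\xi)\,\mu(dt)$ for a finite signed measure $\mu$. Clearly $p$ and $m$ have type $1$. So does $\theta$, because $(1-\cos b\xi)/\xi^2=\int_0^b(b-t)\cos(t\xi)\,dt$.

Let $U\subset\R^N$ be open and $\Sigma\subset\partial U$ closed. Let $V$ be the closure in $H^1(U)$ of the functions in $H^1(U)$ that vanish near $\Sigma$. Let $A$ be the nonnegative self-adjoint operator on $L^2(U)$ given by the form $\int_U\nabla u\cdot\nabla v$ on $V$. The first lemma is a form of the finite speed of propagation for the wave equation.

\begin{lem}\label{lem:local}
Suppose that $U,\Sigma$ and $U',\Sigma'$ have the same intersections with $B(x_0,r)$, and that $v\in L^2(U)$ and $v'\in L^2(U')$ agree on $U\cap B(x_0,r)$. If $\varphi$ has type $R$, then
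$\varphi(\delta\sqrt A)v=\varphi(\delta\sqrt{A'})v'$ a.e.\ on $U\cap B(x_0,r-R\delta)$.
\end{lem}

Recall that $U$ satisfies the \emph{cone condition} if each of its points is the vertex of a cone contained in $U$ and congruent to a fixed finite open cone. Bounded Lipschitz domains and polygons with cracks have this property.

\begin{lem}\label{lem:mult}
Let $U$ be $\R^N$ or a bounded domain with the cone condition. For $0<\delta\le1$, $1\le q\le\infty$ and $v\in L^2(U)$,
\[
\|p(\delta\sqrt A)v\|_{L^q}+\|\psi(\delta\sqrt A)v\|_{L^q}\le C\|v\|_{L^q},\qquad
\|p(\delta\sqrt A)v\|_{L^\infty}\le C\delta^{-N/2}\|v\|_{L^2}.
\]
\end{lem}

Both lemmas are proved in Appendix \ref{app:mult}. In the whole space they give a corrector which removes the interior truncation error exactly.

\begin{lem}\label{lem:corr}
There are a radially nonincreasing probability density $\Theta_\delta$ supported in $\overline{B(0,\delta)}$, and a signed measure $\Psi_\delta$ with total variation independent of $\delta$, such that
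\begin{equation}\label{eq:corr}
L_\delta u(x)=\Theta_\delta*(-\Delta u)(x),\qquad L_\delta(\delta^2\Psi_\delta*F)(x)=F(x)-\Theta_\delta*F(x).
\end{equation}
The first identity holds if $u$ is continuous and bounded with bounded distributional Laplacian in $B(x,\delta)$. The second holds for all $F\in\cB(\R^N)$ and all $x$.
\end{lem}

\begin{proof}
Let $G$ be the fundamental solution of $-\Delta$, and set
\[
\Theta(z)=2\int_{|y|>|z|}J(|y|)(G(z)-G(y))\,dy,\qquad \Theta_\delta=\delta^{-N}\Theta(\cdot/\delta).
\]
For smooth $u$, the first identity is Green's formula on the balls $B(x,r)$, integrated in $r$. The general case follows by mollification. Applied to plane waves, it shows that $\Theta$ has Fourier transform $\theta(|\cdot|)$, so $\int\Theta=1$.

By Lemma \ref{lem:mult}, $\psi(\sqrt{-\Delta})$ is a bounded translation-invariant operator on $L^1(\R^N)$. It is therefore convolution with a finite measure $\Psi$ \cite[Chapter I, Theorem 3.19]{SW}. Let $\Psi_\delta$ be the image of $\Psi$ under $z\mapsto\delta z$. The relation $m\psi=1-\theta$ is an identity between finite measures, and it gives the second formula at every point.
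\end{proof}

\section{Well-Posedness}\label{sec:wp}

In this section we prove a stability estimate in the norm
\[
\|F\|_*=\sup_\Omega\frac{|F|}{1+\delta^{-1}\one_{\Omega_{2\delta}}},
\]
in which a residual near the boundary gains a factor $\delta$. As in \cite{YLTY} we use a barrier function. Ours has an additional part that handles a layer of width $O(\delta^2)$, where $M_\delta$ may be negative and the maximum principle is not available.

We begin with the coefficients. For $0\le\tau\le1$ let
\[
k(\tau)=\int_{z_N>\tau}J(|z|)z_N\,dz,\qquad a(\tau)=\int_{z_N>\tau}J(|z|)(z_N^2-2\tau z_N)\,dz.
\]

\begin{lem}\label{lem:coef}
Uniformly for $x\in\Omega_\delta$,
\begin{gather}
\int_{\Omega^c}J_\delta z_n\,dy=\frac{k(\tau)}\delta+O(1),\qquad a_\delta=a(\tau)+O(\delta),\qquad M_\delta=\tau k(\tau)+O(\delta),\label{eq:coef1}\\
\int_{\Omega^c}J_\delta z'\,dy=O(\delta),\quad \int_{\Omega^c}J_\delta z_nz'\,dy=O(\delta),\quad
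\int_{\Omega^c}J_\delta\,z'\otimes z'\,dy=(M_\delta+a_\delta)I'+O(\delta),\label{eq:coef2}
\end{gather}
where $I'$ is the identity on $n^\perp$. Moreover $M_\delta\ge-C\delta$, and there is $C_0$ such that $M_\delta\ge0$ whenever $s\ge C_0\delta^2$.
\end{lem}

\begin{proof}
We have $B(x,\delta)\cap\Omega^c=\{|z|<\delta,\ z_n\ge s+\gamma(z')\}$, where $\gamma(z')=Q(z')+O(|z'|^3)$ for a quadratic form $Q$. Replacing $\gamma$ by $0$ changes this set by measure $O(\delta^{N+1})$, and so changes a moment of order $j$ by $O(\delta^{j-1})$. Replacing $\gamma$ by $Q$ changes it by measure $O(\delta^{N+2})$ and makes it invariant under $z'\mapsto-z'$. These two facts give \eqref{eq:coef1} and \eqref{eq:coef2}, once we compute the value of $M_\delta$ for $\gamma=0$.

Let $P(z)=\int_{|z|}^\infty J(r)r\,dr$, so that $\nabla P=-J(|z|)z$. Integration by parts gives
\[
k(\tau)=\int_{z_N=\tau}P,\qquad \int_{z_N>\tau}J(|z|)(z_N^2-z_1^2)\,dz=\tau\int_{z_N=\tau}P.
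\]
The value in question is therefore $\int_{z_N>\tau}J(|z|)(z_1^2-z_N^2+2\tau z_N)\,dz=\tau k(\tau)$.

For $\tau\le1/2$ we obtain $M_\delta\ge\tau k(1/2)-C\delta$, and $k(1/2)>0$. For $\tau\ge1/2$ we have $0\le z_n\le2s$ on $B(x,\delta)\cap\Omega^c$, so $a_\delta\le0$ and $M_\delta\ge0$.
\end{proof}

\begin{lem}\label{lem:trunc}
Let $0<\alpha\le1$ and $u\in C^{2,\alpha}(\R^N)$. For $x\in\Omega_\delta$ we have $|D_\delta u(x)|\le C\|u\|_{C^{2,\alpha}}$ and
\[
\big|L_{N\delta}u(x)+(1-a_\delta)\Delta u(x)-\beta_\delta\,\partial_nu(\bar x)\big|\le C\delta^\alpha\|u\|_{C^{2,\alpha}}.
\]
\end{lem}

The proof is a Taylor expansion and is given in Appendix \ref{app:trunc}.

Let $\epsilon=0$ in the mixed case and $\epsilon=1$ in the pure Neumann case. Write $M_\delta=M_\delta^+-M_\delta^-$, and let $\cL_\delta^+$ be the operator $\cL_\delta$ with $M_\delta^+$ in place of $M_\delta$. With $S=\{x\in\Omega:d(x)<C_0\delta^2\}$, Lemma \ref{lem:coef} gives
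\begin{equation}\label{eq:pert}
|(\cL_\delta-\cL_\delta^+)v|\le C\delta^{-1}\|v\|\,\one_S.
\end{equation}

\begin{lem}\label{lem:barrier}
There is a Borel function $\Phi$ on $\Omega\cup\partial\Omega_{D\delta}$ with $1\le\Phi\le C$ and
\[
(\cL_\delta^++\epsilon)\Phi\ge W:=1+\delta^{-1}\one_{\Omega_{2\delta}}+c\,\delta^{-2}\one_S\qquad\text{in }\Omega.
\]
\end{lem}

\begin{proof}
\emph{Step 1: a smooth part.} There is $\phi\in C^{2,1/2}(\R^N)$ with $(-\Delta+\epsilon)\phi\ge2$ in $\Omega$ and $\partial_n\phi=1$ on $\partial\Omega_N$. If $\epsilon=1$, cut off $-d$ away from the boundary and add a large constant. If $\epsilon=0$, choose $h\in C^2(\partial\Omega)$ with $h=1$ on $\partial\Omega_N$ and $\int_{\partial\Omega}h=-2|\Omega|$. This is possible because $\partial\Omega_D$ has interior points. Then solve $-\Delta\phi=2$, $\partial_n\phi=h$ by Schauder theory and extend the solution. By \eqref{eq:corr} and Lemmas \ref{lem:coef} and \ref{lem:trunc},
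\[
(\cL_\delta^++\epsilon)\phi\ge1\ \text{ on }\Omega\setminus\Omega_{N\delta},\qquad
(\cL_\delta^++\epsilon)\phi\ge2k(\tau)/\delta-C\ \text{ on }\Omega_{N\delta}.
\]

\emph{Step 2: the layer of width $\delta$.} Let $\sigma=\delta(4-d/\delta)_+^3$ on $\{d>-\delta\}$. For small $\delta$,
\[
\Delta\sigma=6\delta^{-1}(4-d/\delta)_+-3(4-d/\delta)_+^2\Delta d\ge3\delta^{-1}(4-d/\delta)_+.
\]
By \eqref{eq:corr}, $L_\delta(-\sigma)\ge3\delta^{-1}\one_{\Omega_{2\delta}}$ in $\Omega$. Now let $x\in\Omega_{N\delta}$. Then $D_\delta\sigma(x)=0$, and for $y\in B(x,\delta)\cap\Omega^c$ we have $\sigma(y)-\sigma(x)\le75(d(x)-d(y))\le75z_n+C\delta^2$. Hence
\[
\cL_\delta^+(-\sigma)(x)=L_\delta(-\sigma)(x)-2\int_{\Omega^c}J_\delta\,(\sigma(y)-\sigma(x))\,dy\ge\frac{3-150k(\tau)}\delta-C.
\]
Together with Step 1 and $0\le\sigma\le125\delta$, this gives
$(\cL_\delta^++\epsilon)(75\phi-\sigma)\ge1+2\delta^{-1}\one_{\Omega_{2\delta}}$ for small $\delta$.

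\emph{Step 3: the layer of width $\delta^2$.} We have $D_\delta\one_S=0$, and $|S\cap B(x,\delta)|\le C\delta^{N+1}$ for all $x$. Thus $\cL_\delta^+\one_S\ge2\int_{\Omega\setminus S}J_\delta\,dy\ge c\delta^{-2}$ on $S$, and $\cL_\delta^+\one_S\ge-C\delta^{-1}\one_{\Omega_{2\delta}}$ on $\Omega\setminus S$. Take $\Phi=75\phi-\sigma+\eta\one_S+C_1$, with $\eta>0$ small and $C_1$ large, both independent of $\delta$.
\end{proof}

\begin{lem}\label{lem:stab}
For $F\in\cB(\Omega)$ and $v_D\in\cB(\partial\Omega_{D\delta})$, the problem $(\cL_\delta+\epsilon)v=F$ in $\Omega$, $v=v_D$ on $\partial\Omega_{D\delta}$, has a unique solution, and $\|v\|\le C(\|F\|_*+\|v_D\|)$.
\end{lem}

\begin{proof}
On functions that vanish on $\partial\Omega_{D\delta}$, write $\cL_\delta^++\epsilon=\ell-\mathcal K$. Here $\ell$ is a function with $c\delta^{-2}\le\ell\le C\delta^{-2}$, and the operator $\mathcal K$ preserves positivity. Replacing nonnegative values on $\partial\Omega_{D\delta}$ by zero can only increase $\cL_\delta^+$ of a function. So Lemma \ref{lem:barrier} gives
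\[
\ell^{-1}\mathcal K\Phi\le\Phi-W/\ell\le(1-c\delta^2)\Phi.
\]
Thus $\ell^{-1}\mathcal K$ is a contraction for the norm $\sup|v|/\Phi$, and $\ell-\mathcal K$ has an inverse that preserves positivity.

Given any bounded $v$, with values $v_D$ on $\partial\Omega_{D\delta}$, let $K=\sup_\Omega|(\cL_\delta^++\epsilon)v|/W$. The functions $\|v_D\|+K\Phi\pm v$ are supersolutions and are nonnegative on $\partial\Omega_{D\delta}$. They are therefore nonnegative, so $\|v\|\le\|v_D\|+CK$. By \eqref{eq:pert}, $|(\cL_\delta-\cL_\delta^+)v|\le C\delta\|v\|W$. For small $\delta$, a Neumann series now gives unique solvability for $\cL_\delta+\epsilon$. Finally $\|v\|\le\|v_D\|+C\|F\|_*+C\delta\|v\|$, and the last term is absorbed.
\end{proof}

Lemma \ref{lem:stab} settles the mixed case. For the pure Neumann case we must still remove the zeroth-order term.

\begin{thm}\label{thm:wp}
For small $\delta$, problems \eqref{eq:mixed} and \eqref{eq:pure} are uniquely solvable for all bounded data. In the mixed case $\|v\|\le C(\|\cL_\delta v\|_*+\sup_{\partial\Omega_{D\delta}}|v|)$ for all bounded $v$. In the pure Neumann case
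\[
\|v\|+|\lambda|\le C\|\cL_\delta v+\lambda\|_*\qquad\text{for all }\lambda\in\R\text{ and }v\in\cB(\Omega)\text{ with }\textstyle\int_\Omega v=0.
\]
\end{thm}

\begin{proof}
Consider the pure Neumann case. Let $G_\delta=(\cL_\delta+1)^{-1}$, and let $G_0$ be the inverse of $-\Delta+1$ with homogeneous Neumann condition. We claim that
\begin{equation}\label{eq:resolvent}
\|G_\delta-G_0\|_{\cB\to\cB}\le C\delta^{1/2}.
\end{equation}
Let $\|F\|\le1$ and $w=G_0F$. By the $W^{2,q}$ estimates for the Neumann problem \cite[Chapter 2]{Gr}, $w$ has an extension with $\|w\|_{C^{1,1/2}}\le C$. Put $\tilde w=\delta^2\Psi_\delta*((F-w)\one_\Omega)$, so that $\|\tilde w\|\le C\delta^2$. On $\Omega\setminus\Omega_\delta$, \eqref{eq:corr} gives $L_\delta(w+\tilde w)=F-w$.

On $\Omega_\delta$ we have $L_{N\delta}\tilde w=O(1)$. First-order Taylor expansion gives
\[
L_\delta^\Omega w=2\nabla w(x)\cdot\int_{\Omega^c}J_\delta z\,dy+O(\delta^{-1/2}),\qquad D_\delta w=O(\delta^{-1/2}).
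\]
For the second estimate we used $x_l=x+l+O(\delta^2)$. Since $\nabla w(x)\cdot n=O(\delta^{1/2})$, Lemma \ref{lem:coef} shows that $L_\delta^\Omega w=O(\delta^{-1/2})$ as well. Hence $\|(\cL_\delta+1)(w+\tilde w)-F\|_*\le C\delta^{1/2}$, and Lemma \ref{lem:stab} gives \eqref{eq:resolvent}.

Since $G_\delta1=1$, the equation $\cL_\delta v+\lambda=F$ is equivalent to
\begin{equation}\label{eq:fredholm}
v-G_\delta v+\lambda=G_\delta F.
\end{equation}
The map $(v,\lambda)\mapsto v-G_0v+\lambda$ is an isomorphism from $\{v\in\cB(\Omega):\int v=0\}\times\R$ onto $\cB(\Omega)$. Indeed, the unique preimage of $h$ consists of the mean $\lambda$ of $h$ and of $v=h-\lambda+w$, where $-\Delta w=h-\lambda$, $\partial_nw=0$ and $\int w=0$. By \eqref{eq:resolvent}, the left side of \eqref{eq:fredholm} is also an isomorphism for small $\delta$, with uniformly bounded inverse. It remains to recall that $\|G_\delta F\|\le C\|F\|_*$.
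\end{proof}

\section{Convergence Rate in the $L^\infty(\Omega)$ Norm}\label{sec:rate}

With the stability estimate and the corrector of Lemma \ref{lem:corr} we can prove the first main result. A function in $C^{2,\alpha}(\overline\Omega)$ has an extension to $\R^N$ of comparable norm, so we regard $u_0$ as defined on $\R^N$.

\begin{thm}\label{thm:rate}
Let $\Omega\subset\R^N$ be a bounded connected $C^3$ domain and $0<\alpha\le1$. Let $u_0\in C^{2,\alpha}(\R^N)$ solve \eqref{eq:local}, and let $u_\delta$ solve \eqref{eq:mixed} or \eqref{eq:pure}. For sufficiently small $\delta$,
\[
\sup_\Omega|u_\delta-u_0|\le C\delta^{1+\alpha}\|u_0\|_{C^{2,\alpha}}.
\]
In the pure Neumann case, $|\lambda_\delta|$ obeys the same bound.
\end{thm}

\begin{proof}
Assume $\|u_0\|_{C^{2,\alpha}}=1$, and put $f=-\Delta u_0$ on all of $\R^N$. The corrector $w=\delta^2\Psi_\delta*f$ satisfies $\|w\|_{C^{0,\alpha}}\le C\delta^2$.

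On $\Omega\setminus\Omega_{N\delta}$, \eqref{eq:corr} gives $L_\delta(u_0+w)=f$ exactly. On $\Omega_{N\delta}$, Lemma \ref{lem:trunc} gives $L_{N\delta}u_0=f_\delta+O(\delta^\alpha)$. There we also have $L_{N\delta}w=O(\delta^\alpha)$, because $w$ oscillates by $O(\delta^{2+\alpha})$ on $B(x,\delta)$. Setting $\lambda_\delta=0$ in the mixed case, we find that $e=u_\delta-u_0-w$ satisfies
\[
\|\cL_\delta e+\lambda_\delta\|_*\le C\delta^{1+\alpha}.
\]
In the mixed case $e=-w=O(\delta^2)$ on $\partial\Omega_{D\delta}$. In the pure Neumann case the mean of $e$ is $O(\delta^2)$, and we subtract it. Theorem \ref{thm:wp} completes the proof.
\end{proof}

The exponent is optimal on every domain, even for homogeneous boundary data.

\begin{thm}\label{thm:sharp}
In the setting of Theorem \ref{thm:rate}, suppose that $\partial\Omega_N\ne\emptyset$. Let $B_0$ be a ball centered on $\partial\Omega_N$ whose closure misses $\partial\Omega_D$. Let $X$ be the space of $u_0\in C^{2,\alpha}(\R^N)$ that vanish outside $\Omega\cap B_0$. For sufficiently small $\delta$,
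\begin{equation}\label{eq:lower}
\sup\big\{\|u_\delta-u_0\|:\ u_0\in X,\ \|u_0\|_{C^{2,\alpha}}\le1\big\}\ge c\,\delta^{1+\alpha}.
\end{equation}
Moreover, there is a fixed $u_0\in X$ whose error is not $O(\delta^\gamma)$ for any $\gamma>1+\alpha$.
\end{thm}

\begin{proof}
The continuous function $a$ has $a(0)=1/2$, $a(1)=0$ and, by Fubini's theorem, $\int_0^1a=0$. It is therefore not affine, and there is $\zeta\in C_c^\infty(0,1)$ with $\int_0^1a\zeta''=1$. Choose $\eta,\varphi\in C_c^\infty(B_0)$ with $\int_\Omega\varphi=0$ and $\int_{\partial\Omega}\varphi\eta=1$, and let
\[
u_0=\delta^{2+\alpha}\zeta(d/\delta)\,\eta.
\]
Then $u_0\in X$, $\|u_0\|_{C^{2,\alpha}}\le C$ and $g=0$. The source is supported in $\Omega_{N\delta}$, where $f=-\delta^\alpha\zeta''(d/\delta)\eta+O(\delta^{1+\alpha})$. By \eqref{eq:coef1} and $\int\zeta''=0$,
\begin{equation}\label{eq:test}
\int_\Omega\varphi\,\cL_\delta u_\delta=\int_\Omega\varphi f_\delta=\delta^{1+\alpha}+O(\delta^{2+\alpha}).
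\end{equation}

We show that the left side is $O(\|u_\delta\|)$. On $\Omega\cap B_0$ we have $\cL_\delta=L_\delta^\Omega-\one_{\Omega_\delta}M_\delta D_\delta$. The operator $L_\delta^\Omega$ is symmetric. Also $\|L_\delta^\Omega\varphi\|_{L^1(\Omega)}\le C$, since $L_\delta^\Omega\varphi$ is $O(\delta^{-1})$ on $\Omega_\delta$ and $O(1)$ elsewhere. This bounds the first term.

In the second term write $M_\delta=\tau k(\tau)+O(\delta)$. The remainder contributes at most $C\delta\cdot\delta^{-2}|\Omega_\delta|\,\|u_\delta\|\le C\|u_\delta\|$. The factor $\tau k(\tau)$ is constant on each level surface of $d$. On such a surface $D_\delta$ is symmetric, because the geodesic flow is reversible and preserves the Liouville measure. By the coarea formula and the bound $|D_\delta\varphi|\le C$, this part contributes $O(\delta\|u_\delta\|)$.

Now \eqref{eq:test} gives $\|u_\delta\|\ge c\delta^{1+\alpha}$, while $\|u_0\|\le C\delta^{2+\alpha}$. This proves \eqref{eq:lower}. The last assertion follows from the uniform boundedness principle, applied on $X$ to the maps $u_0\mapsto\delta^{-1-\alpha}|\log\delta|\,(u_\delta-u_0)$ along a sequence $\delta\to0$.
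\end{proof}

\begin{rem}
The statement of \cite[Theorem 4.5]{YLTY} lists only $f\in C(\overline\Omega)$, and the smoothness of $u_0$ enters through the proof. Theorem \ref{thm:sharp} with $\alpha<1$ shows that such an assumption is necessary. On the scale $C^{2,\alpha}$, second order holds exactly when $\alpha=1$.
\end{rem}

\section{Extension: Nonsmooth Domains and Data}\label{sec:ext}

By Theorem \ref{thm:sharp}, second order for rough data requires a different flux condition. From now on $\Omega$ is any bounded connected open set with the cone condition, $\partial\Omega_D\subset\partial\Omega$ is any closed set, and $0<\delta\le1$.

\subsection{Flux condition}

Let $V$ and $A$ be as in Section \ref{sec:calc}, for $U=\Omega$ and $\Sigma=\partial\Omega_D$. Let $\Pi$ be the orthogonal projection onto $\ker A$. It is the mean value if $1\in V$, and zero otherwise.

The data are $f\in L^2(\Omega)$, $u_D\in H^1(\Omega)$, and a bounded linear functional $g$ on $V$ that vanishes on $H_0^1(\Omega)$. On a Lipschitz domain, any $g\in L^2(\partial\Omega_N)$ defines such a functional. A weak solution of \eqref{eq:local} is a function $u_0\in u_D+V$ with
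\begin{equation}\label{eq:weak}
\int_\Omega\nabla u_0\cdot\nabla v=\int_\Omega fv+\langle g,v\rangle\qquad\text{for all }v\in V.
\end{equation}

Define the bounded self-adjoint operators
\[
\cA_\delta=\delta^{-2}m(\delta\sqrt A),\qquad \cT_\delta=\theta(\delta\sqrt A).
\]
Then $\cT_\delta$ maps $L^2(\Omega)$ boundedly into the domain of $A$, and $A\cT_\delta=\cA_\delta$. The boundary data are converted into the function $b_\delta\in L^2(\Omega)$ determined by
\begin{equation}\label{eq:b}
\int_\Omega b_\delta\varphi=\langle g,\cT_\delta\varphi\rangle+\int_\Omega\big(u_D\,\cA_\delta\varphi-\nabla u_D\cdot\nabla\cT_\delta\varphi\big)\qquad\text{for all }\varphi\in L^2(\Omega).
\end{equation}
The nonlocal problem is
\begin{equation}\label{eq:new}
\cA_\delta u_\delta=f+b_\delta\ \text{ in }\Omega,\qquad \Pi u_\delta=\Pi u_0.
\end{equation}
The second equation only fixes the additive constant when $1\in V$. The next lemma shows that \eqref{eq:new} is the original equation \eqref{eq:L}, modified only within distance $\delta$ of $\partial\Omega$.

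\begin{lem}\label{lem:structure}
The following properties hold, with all pointwise statements understood almost everywhere.
\begin{enumerate}
\item[(i)] There are a symmetric kernel $K_\delta$, with $\int_\Omega|K_\delta(x,y)|\,dy\le C\delta^{-2}$, and a bounded function $c_\delta$ such that
\[
\cA_\delta v(x)=2\int_\Omega K_\delta(x,y)(v(x)-v(y))\,dy+c_\delta(x)v(x).
\]
We have $K_\delta(x,y)=0$ if $|x-y|>\delta$, and $K_\delta(x,y)=J_\delta(|x-y|)$ if $x$ or $y$ is farther than $\delta$ from $\partial\Omega$. Also $c_\delta(x)=0$ if $\dist(x,\partial\Omega_D)>\delta$.
\item[(ii)] We have $b_\delta(x)=0$ if $\dist(x,\partial\Omega)>\delta$, and $b_\delta$ depends on $u_D$ only modulo $V$. On $B(x,\varepsilon)$, the functions $K_\delta(\cdot,y)$, $c_\delta$ and $b_\delta$ depend only on the domain and the boundary data in $B(x,\delta+2\varepsilon)$. If $\partial\Omega_D=\emptyset$, then $\int_\Omega b_\delta=\langle g,1\rangle$.
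\item[(iii)] $(\cA_\delta v,v)_{L^2}\ge c\|v-\Pi v\|_{L^2}^2$ for all $v\in L^2(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{lem:mult}, $\delta^{-2}p(\delta\sqrt A)$ maps $L^2$ to $L^\infty$, so it has an integral kernel $2K_\delta$. The kernel is symmetric, and the $L^\infty$ bound gives the estimate on its integral. Put $c_\delta=\cA_\delta1$. The three remaining assertions follow from Lemma \ref{lem:local}, applied in turn with $U'=\Omega$ and $v'=0$, with $U'=\R^N$, and with $U'=\Omega$ and $\Sigma'=\emptyset$. In the last case we use $m(\delta\sqrt{A'})1=0$.

(ii) If $u_D\in V$, the last integral in \eqref{eq:b} vanishes because $A\cT_\delta=\cA_\delta$. Suppose that $\varphi$ has compact support in $\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}$. By Lemma \ref{lem:local}, $\cT_\delta\varphi$ and $\cA_\delta\varphi$ have compact support in $\Omega$. Hence $\langle g,\cT_\delta\varphi\rangle=0$, and a cutoff lets us replace $u_D$ by an element of $V$. So $\int b_\delta\varphi=0$. The local dependence also follows from Lemma \ref{lem:local}. The last identity is \eqref{eq:b} with $\varphi=1$.

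(iii) The embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact \cite[Theorem 6.3]{AF}, so $A$ has a least positive eigenvalue $\lambda_1$. By \eqref{eq:symbols}, $\cA_\delta\ge c\min(\lambda_1,1)$ on the orthogonal complement of $\ker A$.
\end{proof}

\subsection{Convergence rate}

We now come to the second main result.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^N$ be a bounded connected open set with the cone condition, and let $u_0$ satisfy \eqref{eq:weak}. For every $0<\delta\le1$, problem \eqref{eq:new} has a unique solution $u_\delta\in L^2(\Omega)$, and
\begin{equation}\label{eq:main}
\|u_\delta-u_0\|_{L^q(\Omega)}\le C\delta^2\|f\|_{L^q(\Omega)},\qquad1\le q\le\infty.
\end{equation}
The constant is independent of $\delta$, $q$, $f$, $g$ and $u_D$. Moreover,
\begin{equation}\label{eq:limit}
\delta^{-2}(u_\delta-u_0)\longrightarrow c_J(f-\Pi f)\quad\text{in }L^2(\Omega)\text{ as }\delta\to0.
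\end{equation}
\end{thm}

\begin{proof}
Let $\varphi\in L^2(\Omega)$. Since $u_0-u_D\in V$ and $\cA_\delta\varphi=A\cT_\delta\varphi$, equations \eqref{eq:weak} and \eqref{eq:b} give
\[
\int_\Omega u_0\,\cA_\delta\varphi=\int_\Omega\nabla(u_0-u_D)\cdot\nabla\cT_\delta\varphi+\int_\Omega u_D\,\cA_\delta\varphi
=\int_\Omega f\,\cT_\delta\varphi+\int_\Omega b_\delta\varphi.
\]
That is, $\cA_\delta u_0=\cT_\delta f+b_\delta$. Now set
\begin{equation}\label{eq:exact}
u_\delta=u_0+\delta^2\psi(\delta\sqrt A)(f-\Pi f).
\end{equation}
By \eqref{eq:symbols} and $\cT_\delta\Pi=\Pi$, the operator $\cA_\delta$ maps the last term to $f-\cT_\delta f$, and $\Pi$ maps it to zero. Hence $u_\delta$ solves \eqref{eq:new}. It is the only solution by Lemma \ref{lem:structure}(iii). Estimate \eqref{eq:main} follows from \eqref{eq:exact} and Lemma \ref{lem:mult}. Since $\psi$ is bounded and continuous with $\psi(0)=c_J$, the spectral theorem gives \eqref{eq:limit}.
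\end{proof}

\begin{rem}\label{rem:opt}
No boundary treatment can give a better order. Suppose only that $L_\delta u_\delta=f$ at distance more than $\delta$ from $\partial\Omega$. For $\varphi\in C_c^\infty(\Omega)$ we have $L_\delta\varphi=-\Delta\varphi-c_J\delta^2\Delta^2\varphi+O(\delta^4)$, so
\[
\int_\Omega(u_\delta-u_0)L_\delta\varphi=-c_J\delta^2\int_\Omega f\Delta\varphi+O(\delta^4).
\]
Unless $f$ is harmonic, $\liminf_{\delta\to0}\delta^{-2}\|u_\delta-u_0\|_{L^1(\Omega)}>0$.
\end{rem}

\subsection{Domains with corners}

On a general domain, $K_\delta$ is determined by a wave problem in a region of size $\delta$, which does not involve the data. At planar Neumann corners it can be written down.

Let $W_\omega=\{(r,\phi):r>0,\ 0<\phi<\omega\}$ in polar coordinates, with $0<\omega\le2\pi$, and put $\nu=\pi/\omega$. For a profile $F$ and points $x=(r,\phi)$, $y=(r',\phi')$ of $W_\omega$, define
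\begin{align}
K_F(x,y)&=Q_F(\phi-\phi')+Q_F(\phi+\phi'),\label{eq:KF}\\
Q_F(\vartheta)&=\sum_{j\in\mathbb Z:\ |\vartheta+2j\omega|<\pi}F\Big(\sqrt{r^2+r'^2-2rr'\cos(\vartheta+2j\omega)}\Big)\notag\\
&\qquad-\frac1{2\omega}\int_0^\infty F\Big(\sqrt{r^2+r'^2+2rr'\cosh t}\Big)E(t,\vartheta)\,dt,\label{eq:QF}
\end{align}
where
\[
E(t,\vartheta)=\sum_\pm\frac{\sin\nu(\pi\pm\vartheta)}{\cosh\nu t-\cos\nu(\pi\pm\vartheta)}.
\]
We disregard the null set of angles with $\vartheta\pm\pi\in2\omega\mathbb Z$. The sum in \eqref{eq:QF} comes from the method of images. The integral is the classical diffraction term of Sommerfeld and Carslaw; see \cite{CJ,CT}. It vanishes when $\nu$ is an integer. In particular, $\omega=\pi$ gives the mirror kernel $F(|x-y|)+F(|x-y^*|)$, where $y^*$ is the reflection of $y$ in the boundary.

\begin{lem}\label{lem:wedge}
Let $F\ge0$ be nonincreasing with $F(|\cdot|)\in L^1(\R^2)$, and let $\widehat F(|\cdot|)$ be the Fourier transform of $F(|\cdot|)$. If $A$ is the Neumann Laplacian on $W_\omega$, then $\widehat F(\sqrt A)$ has the kernel $K_F$, and
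\[
0\le K_F\le C_\omega\sup F.
\]
\end{lem}

The proof is in Appendix \ref{app:wedge}. We call a planar domain \emph{polygonal} if each boundary point has a neighborhood in which the domain coincides with a finite union of disjoint open wedges with vertex at that point. This allows reentrant corners and kinked or branching cracks. A bounded polygonal domain satisfies the cone condition.

\begin{thm}\label{thm:polygon}
Let $\Omega\subset\R^2$ be bounded, connected and polygonal, and let $\partial\Omega_D=\emptyset$. For sufficiently small $\delta$, the operator in Theorem \ref{thm:main} is
\[
\cA_\delta v(x)=2\int_\Omega K_\delta(x,y)(v(x)-v(y))\,dy,\qquad 0\le K_\delta(x,y)=K_\delta(y,x)\le C\delta^{-4}.
\]
Near a boundary point, $K_\delta$ is given by \eqref{eq:KF} with $F=J_\delta$ for two points of the same wedge, and it is zero for points of different wedges. The kernel of $\cT_\delta$, which determines $b_\delta$, is given in the same way by the profile of $\Theta_\delta$.
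\end{thm}

\begin{proof}
By compactness, for small $\delta$ each ball $B(x,2\delta)$ with $x\in\Omega$ lies either in $\Omega$ or in one of finitely many neighborhoods as in the definition. The Neumann Laplacian on a disjoint union of wedges is the direct sum of those on the wedges. Since $\delta^{-2}p(\delta\xi)=2\widehat{J_\delta}(\xi)$ and $\theta(\delta\xi)=\widehat{\Theta_\delta}(\xi)$, the result follows from Lemmas \ref{lem:local}, \ref{lem:structure} and \ref{lem:wedge}.
\end{proof}

\section{Conclusion and Future Work}\label{sec:concl}

We have determined the $L^\infty$ convergence rate of the flux condition of \cite{YLTY} on general $C^3$ domains in all dimensions: it is $\delta^{1+\alpha}$ on $C^{2,\alpha}$. We have also given a symmetric, coercive condition that attains the optimal rate $\delta^2$ for every bounded source, on every bounded domain with the cone condition, with arbitrary boundary data in the energy class. For the Neumann problem on polygons its kernel is explicit and nonnegative.

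We have not shown that $K_\delta$ is nonnegative on other domains, and we do not know whether some symmetric nonnegative kernel achieves \eqref{eq:main} on every Lipschitz domain. The results here concern the continuous models. Efficient quadrature for $K_\delta$ and the analysis of the resulting schemes are left for future work.

\section{Appendix}

\subsection{Proofs of Lemmas \ref{lem:local} and \ref{lem:mult}}\label{app:mult}

\begin{proof}[Proof of Lemma \ref{lem:local}]
It suffices to show that $\cos(t\sqrt A)v=\cos(t\sqrt{A'})v'$ on $U\cap B(x_0,r-t)$ for $t\ge0$. Let $w(t)$ be obtained by applying the function $(1-\cos t\xi)/\xi^2$ of $\sqrt A$ to $v$. Then $w\in C^2(\R;L^2)\cap C^1(\R;V)$, and
\[
w_{tt}+Aw=v,\qquad w(0)=w_t(0)=0,\qquad w_{tt}=\cos(t\sqrt A)v.
\]
Define $w'$ in the same way from $A'$ and $v'$, and put $Z=w-w'$ on $U\cap B(x_0,r)$.

For $r_1<r$ let $\chi=(r_1-t-|x-x_0|)_+$. Extended by zero, $\chi Z_t$ belongs to both $V$ and $V'$. Testing both equations with it and subtracting, we obtain for a.e.\ $t$
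\[
\frac d{dt}\int_U\chi\,(Z_t^2+|\nabla Z|^2)=\int_U\Big(\chi_t(Z_t^2+|\nabla Z|^2)-2Z_t\nabla\chi\cdot\nabla Z\Big)\le0,
\]
since $|\nabla\chi|\le-\chi_t$. Hence $Z_t$, and with it $Z_{tt}$, vanishes where $\chi>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mult}]
We follow the usual scheme for spectral multipliers, which combines finite propagation speed with an $L^2\to L^\infty$ bound; compare \cite{CGT,DOS}. By self-adjointness and interpolation it is enough to treat $q=\infty$. Put $\varrho(\xi)=(1+|\xi|)^{-(N+1)/2}$.

\emph{Step 1: spectral projections.} The space $V$ is stable under truncations, so $e^{-tA}$ and $(1+\delta^2A)^{-1}$ are contractions on $L^1$ and $L^\infty$. The cone condition gives $\|v\|_{2+4/N}^{N+2}\le C\|v\|_{H^1}^N\|v\|_2^2$ \cite[Theorem 5.8]{AF}. With H\"older's inequality this yields the Nash inequality $\|v\|_2^{N+2}\le C\|v\|_{H^1}^N\|v\|_1^2$. By Nash's theorem \cite[Section 2.4]{Davies}, $\|e^{-tA}\|_{2\to\infty}\le Ct^{-N/4}$ for $0<t\le1$. Taking $t=\lambda^{-2}$, we get
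\begin{equation}\label{eq:proj}
\|\one_{[0,\lambda]}(\sqrt A)\|_{2\to\infty}\le C\lambda^{N/2},\qquad\lambda\ge1.
\end{equation}

\emph{Step 2: functions of finite type.} Let $\varphi$ have type $R\ge1$ and satisfy $|\varphi|\le B\varrho$. Split the spectrum of $\delta\sqrt A$ into dyadic intervals. By \eqref{eq:proj},
\[
\|\varphi(\delta\sqrt A)\|_{2\to\infty}\le CB\sum_{j\ge0}2^{-j(N+1)/2}(2^j/\delta)^{N/2}\le CB\delta^{-N/2}.
\]
By Lemma \ref{lem:local}, the values of $\varphi(\delta\sqrt A)v$ on $B(x_0,\delta)$ do not change if $v$ is cut off to $B(x_0,(R+1)\delta)$. The cut-off function has $L^2$ norm at most $C(R\delta)^{N/2}\|v\|_\infty$. Therefore
\begin{equation}\label{eq:type}
\|\varphi(\delta\sqrt A)v\|_\infty\le CBR^{N/2}\|v\|_\infty.
\end{equation}

\emph{Step 3: the function $p$.} Since $J$ is bounded and nonincreasing, $J(|z|)=\int_{(0,1]}\one_{|z|<r}\,\mu(dr)$ a.e.\ for a finite measure $\mu$. The radial Fourier transform of the unit ball is a multiple of $\xi^{-N/2}\mathsf J_{N/2}(\xi)$, with $\mathsf J_{N/2}$ the Bessel function. This function and all its derivatives are $O(\varrho)$. Since $r^N\varrho(r\xi)\le\varrho(\xi)$ for $r\le1$, we get $|p^{(i)}|\le C_i\varrho$ for every $i\ge0$. Step 2 now gives both estimates for $p$.

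\emph{Step 4: the function $\psi$.} Define a smooth even function $\rho$ by
\[
\psi(\xi)=\frac1{p(0)}-\sum_{i=1}^N(1+\xi^2)^{-i}+\rho(\xi).
\]
By Step 1, the terms other than $\rho$ give uniformly bounded operators on $L^\infty$. For $\xi\ne0$,
\[
\rho(\xi)=\frac{p(\xi)}{p(0)\,m(\xi)}-\frac1{\xi^2(1+\xi^2)^N},
\]
so $|\rho^{(i)}|\le C_i\varrho$ for every $i\ge0$.

Let $\eta$ be an even Schwartz function whose Fourier transform is supported in $[-1,1]$ and equals $1$ near $0$. Put $\rho_j=\rho*2^j\eta(2^j\cdot)$. This function is even and integrable, and its Fourier transform is supported in $[-2^j,2^j]$. So it has type $2^j$. All moments of $\eta$ of positive order vanish, and $\varrho(\xi-\zeta)\le\varrho(\xi)/\varrho(\zeta)$. Taylor's formula of order $N$ therefore gives $|\rho_j-\rho|\le C2^{-jN}\varrho$. We apply \eqref{eq:type} to each term of $\rho=\rho_0+\sum_{j\ge1}(\rho_j-\rho_{j-1})$ and obtain
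\[
\|\rho(\delta\sqrt A)v\|_\infty\le C\sum_{j\ge0}2^{-jN}2^{jN/2}\|v\|_\infty\le C\|v\|_\infty.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:trunc}}\label{app:trunc}

Assume $\|u\|_{C^{2,\alpha}}=1$. Write $u_n$ and $u_{nn}$ for the derivatives at $x$ in the direction $n$, and put $\Delta'u=\Delta u(x)-u_{nn}$ and $g=\partial_nu(\bar x)$. Then $u_n=g-su_{nn}+O(\delta^{1+\alpha})$. By Taylor's formula and Lemma \ref{lem:coef},
\begin{align*}
2\int_{\Omega^c}J_\delta\,(u(y)-u(x))\,dy
&=2u_n\int_{\Omega^c}J_\delta z_n\,dy+u_{nn}\int_{\Omega^c}J_\delta z_n^2\,dy+(M_\delta+a_\delta)\Delta'u+O(\delta^\alpha)\\
&=2g\int_{\Omega^c}J_\delta z_n\,dy+a_\delta\Delta u+M_\delta\Delta'u+O(\delta^\alpha).
\end{align*}
The left side equals $L_\delta^\Omega u-L_\delta u$, and $L_\delta u=-\Delta u+O(\delta^\alpha)$ by \eqref{eq:corr}. Hence
\begin{equation}\label{eq:t1}
L_\delta^\Omega u=-(1-a_\delta)\Delta u+2g\int_{\Omega^c}J_\delta z_n\,dy+M_\delta\Delta'u+O(\delta^\alpha).
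\end{equation}

A geodesic of $\Gamma(x)$ satisfies $\gamma''=-\nabla^2d(\gamma)(\gamma',\gamma')\,\nabla d(\gamma)$. Since $d\in C^3$, this gives $x_l=x+l+\frac12\nabla^2d(x)(l,l)\,n+O(|l|^3)$. Therefore
\[
u(x_l)+u(x_{-l})-2u(x)=\nabla^2u(x)(l,l)+u_n\nabla^2d(x)(l,l)+O(|l|^{2+\alpha}).
\]
We integrate in $l$, using the normalization of $H$ and $\nabla^2d\,n=0$, and find
\begin{equation}\label{eq:t2}
D_\delta u=\Delta'u+u_n\Delta d(x)+O(\delta^\alpha)=\Delta'u+\kappa(\bar x)g+O(\delta^\alpha).
\end{equation}
In particular $D_\delta u$ is bounded. Subtracting $M_\delta$ times \eqref{eq:t2} from \eqref{eq:t1} proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:wedge}}\label{app:wedge}

We shall use the elementary identities
\begin{equation}\label{eq:poisson}
2\sum_{i\ge1}e^{-it}\sin ia=\frac{\sin a}{\cosh t-\cos a},\qquad
\int_0^\infty\frac{\sin a}{\cosh t-\cos a}\,dt=\pi-a\quad(0<a<2\pi),
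\end{equation}
where $i$ is a summation index. Each of the two terms of $E(\cdot,\vartheta)$ has constant sign, so \eqref{eq:poisson} gives
\begin{equation}\label{eq:E}
\frac1{2\omega}\int_0^\infty|E(t,\vartheta)|\,dt\le1.
\end{equation}
The sum in \eqref{eq:QF} has at most $\nu+1$ terms. Hence $|K_F|\le C_\omega\sup F$.

\emph{Step 1: Gaussians.} Separation of variables gives the Neumann heat kernel of the wedge at time $T$ (cf.\ \cite[Section 14.14]{CJ}) as $q(\phi-\phi')+q(\phi+\phi')$, where
\[
q(\vartheta)=\frac1{4\omega T}\,e^{-(r^2+r'^2)/4T}\sum_{j\in\mathbb Z}I_{|j|\nu}\Big(\frac{rr'}{2T}\Big)\cos j\nu\vartheta.
\]
Insert Schl\"afli's formula for the modified Bessel function \cite[Section 6.22]{Watson},
\[
I_\mu(z)=\frac1{2\pi}\int_{-\pi}^\pi e^{z\cos\gamma}\cos\mu\gamma\,d\gamma-\frac{\sin\mu\pi}\pi\int_0^\infty e^{-z\cosh t-\mu t}\,dt,
\]
and let $F_T(\rho)=(4\pi T)^{-1}e^{-\rho^2/4T}$. The first integral produces the Fourier series of the $2\omega$-periodization of
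$\one_{|\gamma|<\pi}F_T(\sqrt{r^2+r'^2-2rr'\cos\gamma})$. This is the sum in \eqref{eq:QF}. By \eqref{eq:poisson}, the second integral produces the integral in \eqref{eq:QF}. The interchange of sum and integral is justified because, for the angles we retain, the partial sums are $O(e^{-\nu t})$ by summation by parts. Thus $q=Q_{F_T}$, and $\widehat{F_T}(\sqrt A)=e^{-TA}$ has the kernel $K_{F_T}$.

\emph{Step 2: indicators.} Let $\chi_R=\one_{[0,R)}$. For $v,w\in C_c(W_\omega)$ put
\[
\Lambda(R)=\big(\widehat{\chi_R}(\sqrt A)v,w\big)_{L^2}-\iint K_{\chi_R}(x,y)v(y)w(x)\,dy\,dx.
\]
This function is left-continuous and $O(1+R^2)$. Since $F_T=\int_0^\infty\chi_R\,(-F_T'(R))\,dR$, Step 1 gives $\int_0^\infty\Lambda(R)Re^{-R^2/4T}dR=0$ for all $T>0$. By uniqueness of the Laplace transform, $\Lambda=0$.

\emph{Step 3: positivity.} We show that $Q_{\chi_R}\ge0$. This function is even and $2\omega$-periodic, so we may assume $0\le\vartheta\le\omega$. If $R\le r+r'$, the integral in \eqref{eq:QF} vanishes and there is nothing to prove. Otherwise every term of the sum equals $1$, and the integral is $\int_0^{t_0}E\,dt$ for some $t_0>0$.

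If $\vartheta<\pi$, the sum contains the term $j=0$, and \eqref{eq:E} gives $Q_{\chi_R}(\vartheta)\ge0$.

If $\pi<\vartheta\le\omega$, put $a=\nu\pi$ and $b=\nu\vartheta$, so that $0<a<b\le\pi$. Adding the two fractions shows that $E(t,\vartheta)$ has the sign of
\[
2\sin a\,(\cos b\,\cosh\nu t-\cos a).
\]
This expression is negative at $t=0$ and monotone in $t$. Hence $t_0\mapsto\int_0^{t_0}E\,dt$ first decreases from $0$, and afterwards can only increase to its limit. By \eqref{eq:poisson}, applied to $a+b$ and $2\pi+a-b$, the limit is $-2a/\nu=-2\pi$. So $\int_0^{t_0}E\,dt\le0$ for every $t_0$, and again $Q_{\chi_R}(\vartheta)\ge0$.

\emph{Step 4: general profiles.} Outside a countable set, $F=\int\chi_R\,\mu(dR)$ for a positive measure $\mu$ with $\int R^2\mu(dR)<\infty$. Integrating the conclusions of Steps 2 and 3 against $\mu$ finishes the proof.\qed

\end{document}
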